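\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Br}{{\rm Br}}
\newcommand{\eps}{\epsilon}
\newcommand{\mt}{\tilde m}
\newcommand{\TeV}{{\rm TeV}}
\newcommand{\meV}{{\rm meV}}

\begin{document}

\begin{center}
{\Large\bf Lower Bounds on $l\to l'\gamma$ from Neutrino Data\\[2mm]
in the Lepton Number Violating MSSM}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\vspace{1mm}\noindent{\small
Radiative lepton decays in the lepton number violating MSSM have so far been evaluated at chosen values of the couplings, or used to bound those couplings from above. We eliminate the couplings in favour of the neutrino mass matrix $M$ and obtain one-loop lower bounds on the rates. When electron and muon number are broken by $\mu_1$, $\mu_2$, $\lambda_{122}$ and $\lambda_{211}$, we find $\Br(\mu\to e\gamma)\geq K|M_{ee}M_{\mu\mu}-M_{e\mu}^2|$, up to a small explicit remainder. The constant $K$ depends only on R-parity conserving parameters. The bound holds for any neutrino spectrum and phases, is unaffected by couplings which break $\tau$ number alone, and is attained. When $M$ is generated by two sets of couplings, we derive a sharp lower bound on a weighted sum of the three decay amplitudes, and determine the $\tau$ decay rate which results if $\mu\to e\gamma$ is tuned away. An example shows that this second bound fails with three sets.}

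\section{Introduction}

Neutrinos change flavour, and the parameters which govern this are now known accurately. Charged leptons have never been seen to do so. If neutrino masses originate near the TeV scale, the two facts are in tension, because the same couplings usually induce $\mu\to e\gamma$ and $\tau\to\mu\gamma,\,e\gamma$. To test such a model one needs to know the smallest rates that the oscillation data permit.\footnote{Bounds of this kind are known for the supersymmetric seesaw~\cite{IS}, the Krauss--Nasri--Trodden model~\cite{SST} and the Zee model~\cite{HT}. The use of the massless neutrino eigenvector to fix ratios of couplings is familiar from the Zee--Babu model~\cite{BM}. The link between $\mu\to e\gamma$ and the supersymmetric contribution to $g_\mu-2$ was exploited, with R-parity conserved, in Ref.~\cite{HisanoTobe}.}

We study this question in the Minimal Supersymmetric Standard Model with lepton number violation. The relevant part of the superpotential is
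\begin{equation}
{\cal W}\supset\tfrac12\lambda_{\alpha\beta k}{\cal L}_\alpha{\cal L}_\beta\bar E_k
+\lambda'_{\alpha jk}{\cal L}_\alpha Q_j\bar D_k-\mu_\alpha{\cal L}_\alpha H_2\;,
\end{equation}
where ${\cal L}_{\alpha=0,\dots,3}=(H_1,L_i)$. We use the basis with no sneutrino vacuum expectation values and with diagonal Yukawa matrices $\lambda_{0jk}$ and $\lambda'_{0jk}$, whose entries are denoted $h_f$. We write $\eps_i=\mu_i/\mu_0$, $\tan\beta=v_u/v_d$ and $v_u^2+v_d^2=(174\,{\rm GeV})^2$. The $\eps_i$ give one neutrino a mass at tree level, and the trilinear couplings contribute at one loop~\cite{HS,DL}.

Rimmer~\cite{Rimmer} computed $l\to l'\gamma$ in this model for couplings chosen to reproduce the neutrino data, and concluded that several choices give observable rates. That study was numerical, was based on the SPS1a spectrum, and fixed the ratios of the couplings by hand with tri-bimaximal mixing as the target. It leaves open whether other solutions of the neutrino data avoid the decays.

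The two sides of the problem have otherwise been developed largely separately. The decay amplitudes are known for trilinear couplings~\cite{CH,dLT}, for bilinear couplings~\cite{CGR} and for their products~\cite{CCH,CK,ChenKong}. Refs.~\cite{CCH,ChenKong} use neutrino masses as upper limits on the couplings, and the recent study~\cite{XHNZ} concerns the effect of trilinear couplings on $\mu$--$e$ conversion. On the neutrino side, Dreiner, K\"ohler and Nangia~\cite{DKN} classified and solved the mass matrices built from two flavour vectors.

In this paper we combine the two sides analytically, so that the conclusions apply to every solution of the neutrino data within a given class of couplings. The main results are the bound~(\ref{main}) on $\mu\to e\gamma$, the predictions~(\ref{pred}) and~(\ref{ratios}), and the inequalities~(\ref{sum}) and~(\ref{prod}). To our knowledge they are new. The loop amplitudes on which they rest are taken from the literature.

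\section{Experimental Results, Bounds and Prospects}

We write $M=U^*{\rm diag}(m_1,m_2,m_3)U^\dagger$. The best fit of NuFit~7.0~\cite{NuFit}, in the ATM-IC23 variant, for normal (NO) and inverted (IO) ordering is
\begin{center}
\begin{tabular}{ccccccc}
 &$\sin^2\theta_{12}$&$\sin^2\theta_{23}$&$\sin^2\theta_{13}$&$\delta$&$\Delta m^2_{21}/{\rm eV}^2$&$\Delta m^2_{3\ell}/{\rm eV}^2$\\ \hline
NO&0.3039&0.480&0.02240&$207^\circ$&$7.451\times10^{-5}$&$+2.514\times10^{-3}$\\
IO&0.3034&0.553&0.02245&$287^\circ$&$7.438\times10^{-5}$&$-2.526\times10^{-3}$
\end{tabular}
\end{center}
No element of $U$ is compatible with zero. In particular $|U_{\tau1}|\geq0.275$ at $3\sigma$. Unless stated otherwise, the numbers below are direct evaluations of our formulae at the NO best fit with $m_1=0$. There $m_2=8.63\,\meV$, $m_3=50.1\,\meV$ and
\begin{equation}
\left(|U_{ia}|^2\right)=\begin{pmatrix}0.681&0.297&0.0224\\0.104&0.427&0.469\\0.215&0.276&0.508\end{pmatrix}.
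\label{U2}
\end{equation}
Each element of $M$ is then a sum of two terms. As the Majorana phase varies, the moduli cover the ranges
\begin{equation}
\left(|M_{ij}|\right)=\begin{pmatrix}1.44\text{--}3.69&2.07\text{--}8.21&2.88\text{--}7.82\\ \cdot&19.8\text{--}27.2&21.5\text{--}27.5\\ \cdot&\cdot&23.1\text{--}27.9\end{pmatrix}\meV\;.
\label{Mrange}
\end{equation}

The limits at 90\% confidence level are~\cite{MEG,Belle,BaBar,SINDRUM}
\begin{align}
\Br(\mu\to e\gamma)&<1.5\times10^{-13}\;,&\Br(\tau\to\mu\gamma)&<4.2\times10^{-8}\;,\nonumber\\
\Br(\tau\to e\gamma)&<3.3\times10^{-8}\;,&\Br(\mu\to3e)&<1.0\times10^{-12}\;.
\end{align}
MEG~II aims at $6\times10^{-14}$, and its proposed successors at roughly an order of magnitude below that~\cite{Future}. For $l_j$ heavier than $l_i$ we use the normalised rates
\begin{equation}
R_{ij}=R_{ji}=\frac{\Br(l_j\to l_i\gamma)}{\Br(l_j\to l_i\nu\bar\nu)}\;.
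\end{equation}
The denominators are $1$, $0.178$ and $0.174$ for $ij=e\mu$, $e\tau$ and $\mu\tau$.

\section{Generic Amplitudes and Mass Matrices}
\label{sec:generic}

We take the slepton soft terms to be generation independent, the squark soft terms to be flavour diagonal, and the R-parity conserving mass parameters to be real. The soft bilinear terms $B_i$ vanish unless stated otherwise. We work at one loop and at second order in the lepton number violating couplings. Terms of relative order $h_f^2$, where $f$ is a charged lepton or down-type quark, are dropped. Within these approximations the identities and inequalities below are exact.

\subsection{Decay amplitudes}

In terms of the usual dipole form factors~\cite{dLT},
\begin{equation}
R_{ij}=C^2\left(|A_L|^2+|A_R|^2\right)\;,\qquad C^2=\frac{48\pi^3\alpha}{G_F^2}\;.
\end{equation}
By a \emph{set} of couplings we mean one of the following vectors in the lepton flavour index $i$: the bilinear couplings $\eps_i$, the couplings $\lambda_{ikk}$ at fixed $k$, or the couplings $\lambda'_{ikl}$ at fixed $k,l$. Antisymmetry forces the $k$-th component of $\lambda_{ikk}$ to vanish.

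A trilinear set $y$ contributes $w_y\,y_iy_j^*$ to one form factor. The weight $w_y$ is real, with~\cite{dLT}
\begin{equation}
|w_\lambda|=\frac1{192\pi^2}\left|\frac2{m^2_{\tilde\nu}}-\frac1{m^2_{\tilde e_R}}\right|\;,\qquad
|w_{\lambda'}|=\frac1{64\pi^2m^2_{\tilde d_R}}\;.
\label{w}
\end{equation}
A top quark in the loop changes only the value of $w_{\lambda'}$.

The products $\eps^*\lambda$ flip chirality inside the loop~\cite{CCH,CK}. Their coefficient can be read off from the MSSM contribution to $g_\mu-2$. Consider large $\tan\beta$ and first order in $v_u$. Since $B_i=0$, the tadpole conditions remove the mixing between slepton and Higgs doublets~\cite{CK}, and the slepton lines conserve flavour at first order in $\eps$.

A graph for $L_i\bar E_kH_2^\dagger\gamma$ with two gaugino vertices contains $\lambda_{\alpha ik}$ once, and can reach $H_2$ in two ways. One is the left-right slepton mixing $\mu_\alpha^*\lambda_{\alpha ik}v_u$. The other is the propagator joining the fermion ${\cal L}_\alpha$ to $\tilde H_2$, which is proportional to $\mu_\alpha^*/(p^2-\mu_0^2)$. In both cases the loop integral does not depend on $\alpha$, $i$ or $k$.

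The term with $\alpha=0$ and $i=k=2$ is the MSSM result $\Delta a_\mu=m_\mu^2\tan\beta\,F$, with $F$ given in the Appendix. The sum of all graphs is therefore
\begin{equation}
{\cal L}_{\rm eff}=\frac e4\,Fv_u\Big(h_k\delta_{ik}+\sum_n\eps_n^*\lambda_{nik}\Big)\,\bar l_{Rk}\sigma^{\mu\nu}l_{Li}F_{\mu\nu}+{\rm H.c.}
\end{equation}
The off-diagonal terms give form factors of modulus
\begin{equation}
|A|=\frac{|F|v_u}{2m_>}\,\Big|\sum_n\eps_n^*\lambda_{nik}\Big|\;,
\label{flip}
\end{equation}
where $m_>$ is the mass of the decaying lepton. Corrections in $\cot\beta$, or in $m_Z^2$ over the squared superpartner masses, alter $F$ but not the form of Eq.~(\ref{flip}). This is because $\sum_n\eps_n^*\lambda_{nik}$ is the only $U(3)_L\times U(3)_E$ covariant of this order.

As a check on the normalisation, a common superpartner mass of 135~GeV and the old limit $\Br(\mu\to e\gamma)<1.2\times10^{-11}$ give $|\eps\lambda|<2.3\times10^{-7}$. The full numerical calculation of Ref.~\cite{ChenKong}, for a different light spectrum with $\mu_0=135$~GeV, gives $2.1\times10^{-7}$.

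The remaining terms containing $\eps$ have $h_f\eps$ in place of a trilinear coupling. When both couplings are of the size set by the neutrino masses, $h_f\eps/\lambda$ is of order $h_f^2\sqrt{\tan\beta}$, so these terms are among those dropped. Factors of $\tan\beta$ can make the purely bilinear term comparable with $w_y y_iy_j^*$ for the third generation sets. When $\eps\neq0$ we therefore use Eq.~(\ref{w}) only for the first two generations.

\subsection{Neutrino masses}

At the same order the mass matrix is~\cite{DL,CCH,DKN}
\begin{align}
M_{ij}={}&a_0\,\eps_i\eps_j+c_0\sum_{k,n}m_{l_k}m_{l_n}\lambda_{ikn}\lambda_{jnk}
+\sum_{k,n}c'_{kn}\lambda'_{ikn}\lambda'_{jnk}+\eps_is_j+\eps_js_i\;,\nonumber\\
s_j={}&\sum_k\left(b_0\,m_{l_k}\lambda_{jkk}+b'_k\lambda'_{jkk}\right)\;.
\label{M}
\end{align}
The coefficients depend only on R-parity conserving parameters, and those we need explicitly are in the Appendix. If two sets $x$ and $y$ are present, not both of $\lambda$ type, Eq.~(\ref{M}) becomes
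\begin{equation}
M=a\,xx^T+b\,(xy^T+yx^T)+c\,yy^T\;,\qquad\Delta\equiv ac-b^2\;.
\label{two}
\end{equation}
One neutrino is then massless, and the other two are massive only if $\Delta\neq0$.

Let $p=x\times y$, and let $(i,j,k)$ run over the cyclic permutations of $(e,\mu,\tau)$. We shall use two identities,
\begin{align}
M_{ii}M_{jj}-M_{ij}^2&=\Delta\,p_k^2\;,\label{id1}\\
\sum_kp_kM_{kk}\,y_iy_j&=-a\,p_ep_\mu p_\tau\;.\label{id2}
\end{align}
For the first, note that the $(i,j)$ block of $M$ is $Y\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)Y^T$ with $Y=\left(\begin{smallmatrix}x_i&y_i\\x_j&y_j\end{smallmatrix}\right)$, and that $\det Y=p_k$.

For the second, insert $M_{kk}=ax_k^2+2bx_ky_k+cy_k^2$. The $b$ and $c$ terms are proportional to $\sum p_kx_k$ and $\sum p_ky_k$, which vanish. With $t_k=x_k/y_k$ we have $p_k=y_iy_j(t_i-t_j)$, and the $a$ term is
\begin{equation*}
a(y_ey_\mu y_\tau)^2\sum_kt_k^2(t_i-t_j)=-a(y_ey_\mu y_\tau)^2\prod_k(t_i-t_j)=-a\,p_ep_\mu p_\tau\;.
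\end{equation*}
Both sides are polynomials, so the result also holds when some $y_k$ is zero.

The minor in Eq.~(\ref{id1}) is a diagonal element of the adjugate of $M$. For any $M$, of rank two or three,
\begin{equation*}
{\rm adj}\,M=(\det U^*)^2\,U\,{\rm diag}(m_2m_3,m_1m_3,m_1m_2)\,U^T\;,
\end{equation*}
so that
\begin{equation}
N_k\equiv|M_{ii}M_{jj}-M_{ij}^2|=\left|m_2m_3U_{k1}^2+m_1m_3U_{k2}^2+m_1m_2U_{k3}^2\right|\;.
\label{N}
\end{equation}
With one massless neutrino this is $N_k=m_am_b\,n_k^2$. Here $m_{a,b}$ are the non-zero masses, and $n_k=|U_{k1}|$ for NO or $|U_{k3}|$ for IO. The Majorana phase has dropped out.

Finally, let $M$ be any symmetric matrix of rank two with $M_{kk}\neq0$, and let $a\Delta\neq0$. Then Eq.~(\ref{two}) has a solution with $y_k=0$, unique up to signs:
\begin{equation}
x_m=\frac{M_{mk}}{\sqrt{aM_{kk}}}-\frac ba\,y_m\;,\qquad
\frac\Delta a\,y_my_n=M_{mn}-\frac{M_{mk}M_{nk}}{M_{kk}}\;.
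\label{solve}
\end{equation}
To see this, write $M=a\,\xi\xi^T+(\Delta/a)\,yy^T$ with $\xi=x+by/a$. The $k$-th column fixes $\xi$, and the remainder is symmetric, of rank one, with vanishing $k$-th row. General solutions of Eq.~(\ref{two}) are discussed in Ref.~\cite{DKN}.

\section{Specific Scenarios for $l_j\to l_i\gamma$}

\subsection{Electron and muon number broken by \boldmath$\mu_{1,2}$, $\lambda_{122}$ and $\lambda_{211}$}
\label{sec:main}

Let $\mu_1$, $\mu_2$, $\lambda_{122}$ and $\lambda_{211}$ take any complex values, and let them be the only couplings which violate $L_e$ or $L_\mu$. The thirteen couplings $\mu_3$, $B_3$, $\lambda_{311}$, $\lambda_{322}$ and $\lambda'_{3kl}$, which violate $L_\tau$ alone, are also arbitrary. This class contains both of the bilinear scenarios that Ref.~\cite{Rimmer} found to be constrained by $\mu\to e\gamma$.

We show that, with $r=m_e/m_\mu$,
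\begin{equation}
\boxed{\;\sqrt{(1+r^2)\,\Br(\mu\to e\gamma)}\;\geq\;\sqrt{K\,N_\tau}-2r\sqrt{R_\lambda}\;}
\label{main}
\end{equation}
where
\begin{equation}
K=\frac{12\pi^3\alpha\,F^2v_u^2}{G_F^2\,m_\mu^4\,|\Delta_0|}\;,\qquad\Delta_0=a_0c_0-b_0^2\;.
\label{K}
\end{equation}
Here $R_\lambda$ is the branching ratio that the product $\lambda_{211}\lambda_{122}^*$ would give on its own. If one of the two trilinear couplings vanishes, the rate is fixed completely:
\begin{equation}
\Br(\mu\to e\gamma)=\begin{cases}K N_\tau&(\lambda_{211}=0)\;,\\ K N_\tau/r^2&(\lambda_{122}=0)\;.\end{cases}
\label{equal}
\end{equation}

The remainder in Eq.~(\ref{main}) is bounded by experiment. The same product induces $\mu\to3e$ at tree level, at a rate more than $10^3$ times $R_\lambda$ (Table~1 of Ref.~\cite{dLT}). Hence $R_\lambda\lesssim10^{-15}$ and $2r\sqrt{R_\lambda}\lesssim3\times10^{-10}$.

To derive these results, assign to each coupling the lepton flavour which it violates, as in Ref.~\cite{CK}. Every coupling in the class carries one unit of a single flavour. The $(e,\mu)$ block of $M$ needs two units of $e$ or $\mu$ number, and $\mu\to e\gamma$ needs one unit of each with opposite signs. At second order neither can involve the thirteen $\tau$ couplings.

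Now set $y_e=m_\mu\lambda_{122}$ and $y_\mu=m_e\lambda_{211}$. The $\lambda\lambda$ term of Eq.~(\ref{M}) contributes $c_0y_e^2$ and $c_0y_\mu^2$ to the diagonal of the block. Its off-diagonal contribution is $c_0m_em_\mu\lambda_{121}\lambda_{212}=c_0y_ey_\mu$. The block thus has the form~(\ref{two}), with $x=\eps$ and $(a,b,c)=(a_0,b_0,c_0)$, even though $M$ itself may have rank three. Eq.~(\ref{id1}) gives
\begin{equation}
\frac1{m_\mu}\sqrt{\frac{N_\tau}{|\Delta_0|}}=\left|\eps_\mu\lambda_{122}-r\,\eps_e\lambda_{211}\right|\;.
\label{key}
\end{equation}

The same two products control the decay. Let $f=C|F|v_u/(2m_\mu)$, so that $K=f^2/(m_\mu^2|\Delta_0|)$. Let $P_L^2$ and $P_R^2$ be the branching ratios into left- and right-handed electrons. By Eq.~(\ref{flip}), the $\eps^*\lambda$ terms in the two amplitudes have moduli $f|\eps_\mu\lambda_{122}|$ and $f|\eps_e\lambda_{211}|$.

The $\lambda_{211}\lambda_{122}^*$ graphs join the two singlet leptons and flip chirality on an external leg. They contribute with modulus $\sqrt{R_\lambda}$ for a right-handed electron and $r\sqrt{R_\lambda}$ for a left-handed one. Whatever the phases,
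\begin{equation}
f|\eps_\mu\lambda_{122}|\leq P_L+r\sqrt{R_\lambda}\;,\qquad f|\eps_e\lambda_{211}|\leq P_R+\sqrt{R_\lambda}\;.
\end{equation}
Multiplying Eq.~(\ref{key}) by $f$ we find
\begin{equation*}
\sqrt{KN_\tau}\leq P_L+rP_R+2r\sqrt{R_\lambda}\;.
\end{equation*}
The Cauchy--Schwarz inequality, $(P_L+rP_R)^2\leq(1+r^2)(P_L^2+P_R^2)$, then yields Eq.~(\ref{main}). If either trilinear coupling is zero, $R_\lambda=0$ and only one amplitude survives, which proves Eq.~(\ref{equal}).

The value $KN_\tau$ is attained for every $M$ with $M_{\mu\mu}N_\tau\neq0$. Take $\lambda_{211}=0$ and solve for the $(e,\mu)$ block with Eq.~(\ref{solve}). For any $\lambda'_{333}$, the elements $M_{e\tau}$ and $M_{\mu\tau}$ give two linear equations for $\eps_\tau$ and $m_\mu\lambda_{322}$, with determinant $\Delta_0p_\tau\neq0$. The element $M_{\tau\tau}$ then gives a quadratic equation for $\lambda'_{333}$. Its leading coefficient is $c'_{33}$, up to a higher order correction, so it has a solution.

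\subsubsection*{Size of the bound}

With a massless neutrino, $N_\tau=9.3\times10^{-5}\,{\rm eV}^2$ for NO and $1.09\times10^{-3}\,{\rm eV}^2$ for IO. At the lower ends of the $3\sigma$ ranges the NO value is $3.2\times10^{-5}\,{\rm eV}^2$. For $m_1\neq0$, Eq.~(\ref{N}) gives
\begin{equation}
N_\tau\geq m_2m_3|U_{\tau1}|^2-m_1m_3|U_{\tau2}|^2-m_1m_2|U_{\tau3}|^2
\end{equation}
for all Majorana phases. At the best fit this is positive for $m_1<5.8\,\meV$. The corresponding expression for IO is positive for $m_3<60\,\meV$.

For illustration, give the sleptons, gauginos and higgsinos a common mass $\mt$ and take $\tan\beta$ large. The term $b_0^2$ in $\Delta_0$ is of two-loop order and may be dropped. The Appendix then gives
\begin{equation}
K=\frac{\pi\alpha}{192}\,\frac{(5g^2+g'^2)^2}{g^2+g'^2}\,\frac{\tan\beta}{G_F^2m_\mu^4\,\mt^2}\;.
\end{equation}
With $g^2=0.42$, $g'^2=0.13$ and a massless neutrino,
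\begin{equation}
KN_\tau=\tan\beta\left(\frac{\TeV}{\mt}\right)^2\times\begin{cases}5.9\times10^{-18}&{\rm (NO)}\;,\\6.9\times10^{-17}&{\rm (IO)}\;.\end{cases}
\label{num}
\end{equation}
The bound falls as $\mt^{-2}$ rather than $\mt^{-4}$, because the couplings must grow with $\mt$ to keep the neutrino masses fixed. At $\mt=1$~TeV and $\tan\beta=10$, the remainder in Eq.~(\ref{main}) is at most about 4\% of the first term.

For $\lambda_{122}=0$ the rate is $4.3\times10^4$ times larger, and MEG~II requires $\mt>1.3\sqrt{\tan\beta}$~TeV. Eqs.~(\ref{Mrange}) and~(\ref{solve}) also give $|\lambda_{211}|^2\geq7.6\,(\mt/\TeV)/\tan\beta$. Together these imply $|\lambda_{211}|>1$ for $\tan\beta\leq60$. Raising the common mass therefore rescues this case only at the price of a large coupling.

For $\lambda_{211}=0$, $\mt=200$~GeV and $\tan\beta=10$, Eq.~(\ref{num}) gives $1.5\times10^{-15}$. This is about four orders of magnitude below the rate reported in Ref.~\cite{Rimmer} for $\lambda_{122}$ at the comparable SPS1a point, and we do not confirm the exclusion claimed there.\footnote{The second loop function in $\Lambda_{L,R}$ of Ref.~\cite{Rimmer}, as printed, has a double pole at equal fermion and scalar masses. Its two terms have the opposite relative sign to those of $G_4$ in Eq.~(\ref{G}). This could enhance the rate greatly, but we cannot tell whether it entered the numerical results. Our normalisation agrees with Ref.~\cite{ChenKong}.}

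\subsection{Masses set by \boldmath$\mu_{1,2,3}$ and one set $\lambda_{ikk}$}

A single coupling $\lambda_{ikk}$, as used in Ref.~\cite{Rimmer}, gives $p_i=0$ and hence $n_i=0$, which the data exclude. Both components of the set are needed. Since $y_k=0$, Eq.~(\ref{id1}) reads $N_j=|\Delta_0|\,m_{l_k}^2|\eps_k\lambda_{ikk}|^2$, where $j$ is the flavour other than $i$ and $k$. Eq.~(\ref{flip}) then fixes both decays which involve $l_k$:
\begin{equation}
R_{ik}=K\,\frac{m_\mu^4}{m_{l_k}^2\,m_>^2}\;m_am_b\,n_j^2\;.
\label{pred}
\end{equation}
In their ratio the superpartner spectrum cancels as well:
\begin{align}
k=e:\quad&\frac{\Br(\tau\to e\gamma)}{\Br(\mu\to e\gamma)}=0.178\,\frac{m_\mu^2}{m_\tau^2}\,\frac{n_\mu^2}{n_\tau^2}=3.0\times10^{-4}\quad(7.8\times10^{-4})\;,\nonumber\\
k=\mu:\quad&\frac{\Br(\tau\to\mu\gamma)}{\Br(\mu\to e\gamma)}=0.174\,\frac{m_\mu^2}{m_\tau^2}\,\frac{n_e^2}{n_\tau^2}=1.9\times10^{-3}\quad(3.2\times10^{-5})\;,\label{ratios}\\
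k=\tau:\quad&\frac{\Br(\tau\to e\gamma)}{\Br(\tau\to\mu\gamma)}=\frac{0.178}{0.174}\,\frac{n_\mu^2}{n_e^2}=0.16\quad(25)\;.\nonumber
\end{align}
The values in brackets are for IO. The MEG~II limit puts the $\tau$ decays in the first two lines below $3\times10^{-16}$.

\subsection{Masses set by \boldmath$\lambda'_{ikk}$ and a second set}

A $\lambda'$ set has no forced zero. When it is combined with $\eps_i$ or with another $\lambda'$ set, the neutrino data leave one complex parameter free~\cite{DKN}, and this can be used to suppress any one decay. It cannot be used to suppress all three. Define
\begin{equation}
\rho_{ij}=\frac{m_am_b\,n_in_j}{|M_{kk}|}\;,\qquad
\kappa_x=C\left|\frac{w_x}a\right|\;,\qquad\kappa_y=C\left|\frac{w_y\,a}\Delta\right|\;.
\end{equation}
We consider two cases. In the first, $x=\eps$ and $y$ is a diagonal trilinear set of the first or second generation, so that $\kappa_x=0$ at our order. In the second, both sets are diagonal and trilinear, at most one being of $\lambda$ type. Then $b=0$, and we label the sets so that $\kappa_y\geq\kappa_x$. In both cases
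\begin{equation}
\boxed{\;\frac{\sqrt{R_{e\mu}}}{\rho_{e\mu}}+\frac{\sqrt{R_{e\tau}}}{\rho_{e\tau}}+\frac{\sqrt{R_{\mu\tau}}}{\rho_{\mu\tau}}\;\geq\;\kappa_y-\kappa_x\Big(1+\sum_{i<j}\frac{|M_{ij}|}{\rho_{ij}}\Big)\;}
\label{sum}
\end{equation}

To prove this, divide Eq.~(\ref{id2}) by its right-hand side and use $|\Delta\,p_ip_j|=m_am_b\,n_in_j$. We obtain three complex numbers with
\begin{equation}
z_{e\mu}+z_{e\tau}+z_{\mu\tau}=1\;,\qquad|z_{ij}|=\left|\frac\Delta a\right|\frac{|y_iy_j|}{\rho_{ij}}\;,
\label{z}
\end{equation}
and so $\sum|z_{ij}|\geq1$. In the first case $\sqrt{R_{ij}}=\kappa_y\rho_{ij}|z_{ij}|$, and Eq.~(\ref{sum}) follows.

In the second case the two sets couple to different singlet superfields, so there is no cross term at one loop, and
\begin{equation}
\sqrt{R_{ij}}=C|D_{ij}|\;,\qquad D_{ij}=w_xx_ix_j^*+w_yy_iy_j^*\;.
\label{D}
\end{equation}
Since $a\,x_ix_j=M_{ij}-c\,y_iy_j$, we have
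\begin{equation*}
\sqrt{R_{ij}}\geq\kappa_y|c\,y_iy_j|-\kappa_x|a\,x_ix_j|\geq(\kappa_y-\kappa_x)\,\rho_{ij}|z_{ij}|-\kappa_x|M_{ij}|\;.
\end{equation*}
Dividing by $\rho_{ij}$ and summing completes the proof.

For $\eps_i$ with a $\lambda'$ set, none of the three coefficients in Eq.~(\ref{sum}) can be reduced. Each of the three solutions~(\ref{solve}) has $y_k=0$ and leaves a single decay, with $\sqrt{R_{ij}}=\kappa_y\rho_{ij}$. For two $\lambda'$ sets the same solutions saturate the bound up to terms of relative order $\kappa_x/\kappa_y$.

For a diagonal set with fermion $f$ in the neutrino mass loop and degenerate sfermions, Eq.~(\ref{w}) and the Appendix give, on dropping the two-loop term $b^2$,
\begin{equation}
\kappa_f=\sqrt{\frac{\pi^3\alpha}{12}}\;\frac1{G_F\,m_f^2\,|X_f|}\;,\qquad X_f=A_f-\mu_0\tan\beta\;.
\end{equation}
The sfermion mass has cancelled. With a running mass $m_d=2.4$~MeV, $\kappa_d=2.04\times10^{-6}\,\meV^{-1}\,(\TeV/|X_d|)$. From Eqs.~(\ref{U2}) and~(\ref{Mrange}),
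\begin{equation}
\rho_{e\mu}=4.1\text{--}5.0\,\meV\;,\quad\rho_{e\tau}=6.1\text{--}8.3\,\meV\;,\quad\rho_{\mu\tau}=17.6\text{--}45\,\meV\;.
\end{equation}
The bracket in Eq.~(\ref{sum}) is less than 6. For two $\lambda'$ sets with similar $X_f$ one has $\kappa_x/\kappa_y\lesssim1/400$, so the last term is at most of order one percent.

\subsubsection*{The $\tau$ decays when $\mu\to e\gamma$ is suppressed}

Eq.~(\ref{z}) also bounds the rates from above. Take $\kappa_x=0$. The relation $\sum p_ky_k=0$ implies $n_\tau|y_\tau|\leq n_e|y_e|+n_\mu|y_\mu|$. Suppose that $n_e|y_e|\leq n_\mu|y_\mu|$. Then $|y_ey_\tau|\leq2(n_\mu/n_\tau)|y_ey_\mu|$, and Eq.~(\ref{z}) gives
\begin{equation}
\left|\frac{\sqrt{R_{\mu\tau}}}{\kappa_y\rho_{\mu\tau}}-1\right|\leq|z_{e\mu}|+|z_{e\tau}|
\leq\left(1+\frac{2n_\mu^2|M_{\mu\mu}|}{n_\tau^2|M_{\tau\tau}|}\right)\frac{\sqrt{R_{e\mu}}}{\kappa_y\rho_{e\mu}}\;.
\label{pin}
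\end{equation}
Otherwise the same inequality holds with $e$ and $\mu$ exchanged.

For $y=\lambda'_{i11}$, the MEG~II limit makes the right-hand side at most $0.1\,|X_d|/\TeV$. To that accuracy in the amplitude, one of the following must hold:
\begin{align}
\Br(\tau\to\mu\gamma)&=(2.3\text{--}15)\times10^{-10}\,(\TeV/X_d)^2\;,\nonumber\\
\Br(\tau\to e\gamma)&=(2.8\text{--}5.2)\times10^{-11}\,(\TeV/X_d)^2\;.
\end{align}
The ranges are due to the Majorana phase.

\subsubsection*{The sets $\lambda_{i33}$ and $\lambda'_{i11}$}

These are the couplings of Benchmark Scenario~3 of Ref.~\cite{Rimmer}. Here $\mu\to e\gamma$ cannot be tuned away, because $\lambda_{333}=0$ removes the free parameter. Eq.~(\ref{solve}) gives $c'_{11}\lambda'_{111}\lambda'_{211}=M_{e\tau}M_{\mu\tau}/M_{\tau\tau}$, and therefore
\begin{equation}
\sqrt{\Br(\mu\to e\gamma)}\geq\kappa_d\left|\frac{M_{e\tau}M_{\mu\tau}}{M_{\tau\tau}}\right|-\kappa_\tau\rho_{e\mu}\;.
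\end{equation}
The last term is of relative order $m_d^2/m_\tau^2$. By Eq.~(\ref{Mrange}) the ratio of matrix elements exceeds $2.2\,\meV$. It follows that $\Br(\mu\to e\gamma)\geq2.0\times10^{-11}(\TeV/X_d)^2$, and MEG~II requires $|X_d|>11$~TeV. The same product of couplings drives $\mu$--$e$ conversion at tree level, which is more restrictive still~\cite{dLT}.

\subsection{Masses set by two trilinear sets}

Eq.~(\ref{sum}) loses its force when $\kappa_x$ and $\kappa_y$ are comparable. It also does not cover the pairs $x_i=\lambda'_{ikl}$, $y_i=\lambda'_{ilk}$ with $k\neq l$, for which $a=c=0$. A second inequality holds for any two trilinear sets which reproduce the data and are not both of $\lambda$ type:
\begin{equation}
\frac{\sqrt{R_{e\tau}R_{\mu\tau}}}{n_en_\mu}+\frac{\sqrt{R_{e\mu}R_{\mu\tau}}}{n_en_\tau}+\frac{\sqrt{R_{e\mu}R_{e\tau}}}{n_\mu n_\tau}\;\geq\;C^2\left|\frac{w_xw_y}\Delta\right|m_am_b\;.
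\label{prod}
\end{equation}
In particular, at least two of the three decays occur whenever $w_xw_y\neq0$.

Eq.~(\ref{D}) applies to all these pairs. The Hermitian matrix $H_{ij}=p_iD_{ij}p_j^*$ has vanishing row sums, because $\sum p_ix_i=\sum p_iy_i=0$. Its $2\times2$ minors factorise, and
\begin{equation*}
H_{13}H_{32}-H_{12}H_{33}=w_xw_y\,p_1p_3(x_1y_3-x_3y_1)\,\big[p_2p_3(x_3y_2-x_2y_3)\big]^*=w_xw_y|p_1p_2p_3|^2.
\end{equation*}
Substituting $H_{33}=-H_{31}-H_{32}$ gives
\begin{equation*}
|H_{13}H_{23}|+|H_{12}H_{13}|+|H_{12}H_{23}|\geq|w_xw_y|\,|p_1p_2p_3|^2\;.
\end{equation*}
Dividing by $|p_1p_2p_3|^2$ and using $|p_ip_j|=m_am_b\,n_in_j/|\Delta|$ yields Eq.~(\ref{prod}).

\subsection{Masses set by three sets}

The restriction to two sets in Eq.~(\ref{sum}) cannot be removed. Take $x_i=\lambda'_{i33}$ together with the single couplings $\lambda'_{122}$ and $\lambda'_{211}$. These two add arbitrary amounts to $M_{ee}$ and $M_{\mu\mu}$, and nothing to the off-diagonal elements of $D$. Any $M$ with $M_{\tau\tau}\neq0$ and $M_{e\mu}M_{\tau\tau}=M_{e\tau}M_{\mu\tau}$ can then be reproduced.

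For three massive neutrinos the last condition is $\sum_aU_{ea}U_{\mu a}/m_a=0$. The two Majorana phases can be chosen so that the second and third terms oppose the first. At the NO best fit it remains to solve
\begin{equation}
\frac{0.266}{m_1}=\frac{0.356}{m_2}+\frac{0.103}{m_3}\;.
\end{equation}
The difference of the two sides changes sign between $m_1=8$ and $9\,\meV$, and $M_{\tau\tau}\neq0$ in that interval. At the root, a down quark loop contributes to $M$, yet all three decay amplitudes are set by $\kappa_b\sim10^{-6}\kappa_d$.

\section{Benchmarks}

We suggest three scenarios which saturate the bounds. Each has one massless neutrino and reproduces the best-fit oscillation parameters, including $\theta_{13}$ and $\delta$. The phases of the couplings and the remaining $\eps_i$ follow from Eq.~(\ref{solve}). The Majorana phase is chosen to maximise $|M_{\mu\mu}|$ in the first two scenarios and $|M_{ee}|$ in the third.

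\begin{itemize}
\item {\it Benchmark Scenario A} -- NO, with $\mt=500$~GeV and $\tan\beta=40$:
\[|\eps_\mu|=5.1\times10^{-5},\quad|\lambda_{122}|=5.5\times10^{-4},\quad|\lambda_{322}|=9.8\times10^{-4}.\]
\item {\it Benchmark Scenario B} -- IO, with the same spectrum:
\[|\eps_\mu|=4.7\times10^{-5},\quad|\lambda_{122}|=2.0\times10^{-3},\quad|\lambda_{322}|=4.6\times10^{-4}.\]
\item {\it Benchmark Scenario C} -- NO, with $\eps_i$ and $\lambda'_{i11}$, squark masses of 2~TeV and $|X_d|=10$~TeV:
\[\lambda'_{111}=0,\quad|\lambda'_{211}|=0.21,\quad|\lambda'_{311}|=0.15.\]
\end{itemize}

Scenarios A and B give $\Br(\mu\to e\gamma)=9.5\times10^{-16}$ and $1.1\times10^{-14}$, with a left-handed electron. The second is within the reach proposed for the successors of MEG~II. The size of the neglected Yukawa terms is measured by $h_\mu|\eps_\mu/\lambda_{122}|$, which is about $2\times10^{-3}$ in Scenario A.

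In Scenario C a down quark loop generates a neutrino mass, but $\mu\to e\gamma$ is absent at our order, and $\Br(\tau\to\mu\gamma)=2.3\times10^{-12}$. These scenarios illustrate the bounds, and we have not tested them against collider searches or other flavour observables.

\section{Conclusions}

In the classes of couplings studied here, the neutrino data set a minimum for the radiative lepton decays, and that minimum can be written in closed form.

If electron and muon number are broken by $\mu_{1,2}$, $\lambda_{122}$ and $\lambda_{211}$, the minimum of $\Br(\mu\to e\gamma)$ is proportional to one minor of the neutrino mass matrix. The coefficient is built from the loop function of the supersymmetric contribution to $g_\mu-2$. With a massless neutrino the minor is already measured. The result replaces the numerical estimates of Ref.~\cite{Rimmer} for $\lambda_{211}$ and $\lambda_{122}$ by formulae valid for general superpartner masses and neutrino mixing.

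If two sets of couplings generate the neutrino masses, the three rates obey Eq.~(\ref{sum}) or Eq.~(\ref{prod}). The large $\mu\to e\gamma$ rate associated in Ref.~\cite{Rimmer} with $\lambda'_{i11}$ is unavoidable at the NO best fit when the second set is $\lambda_{i33}$. When the second set is bilinear or of $\lambda'$ type it can be avoided, but a $\tau$ decay then takes its place.

These are one-loop results for a given R-parity conserving spectrum. They become weak near a zero of $F$ or of the weights $w$, and for third generation couplings the guaranteed rates are far below any planned sensitivity. We obtain no bound for the unrestricted model, and the example with three sets shows that the oscillation data alone do not imply observable radiative decays there.

\appendix
\section{Appendix}

Here we collect the R-parity conserving coefficients. At leading order in the electroweak scale, those of Eq.~(\ref{M}) are~\cite{DKN,Barbier}
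\begin{gather}
|a_0|=m_Z^2\cos^2\beta\left|\frac{\cos^2\theta_W}{M_2}+\frac{\sin^2\theta_W}{M_1}\right|\;,\qquad
|c_0|=\frac{|X_l|}{8\pi^2}\,I(m_L^2,m_R^2)\;,\nonumber\\
|c'_{kk}|=\frac{3m_{d_k}^2|X_{d_k}|}{8\pi^2}\,I(m^2_{\tilde d_{Lk}},m^2_{\tilde d_{Rk}})\;,\qquad
I(u,v)=\frac{\ln(u/v)}{u-v}\;.
\end{gather}
The masses $M_{1,2}$ are those of the gauginos, and $m_{L,R}$ those of the doublet and singlet sleptons.

The $\tan\beta$ enhanced MSSM contribution to the muon anomalous magnetic moment is $m_\mu^2\tan\beta\,F$, with~\cite{Moroi,CHMN}
\begin{align}
F=\frac{\mu_0}{16\pi^2}\bigg[&\frac{g^2M_2}{m_L^4}\,(2F_a-F_b)\Big(\frac{M_2^2}{m_L^2},\frac{\mu_0^2}{m_L^2}\Big)
+\frac{g'^2M_1}{m_L^4}\,F_b\Big(\frac{M_1^2}{m_L^2},\frac{\mu_0^2}{m_L^2}\Big)\nonumber\\
&-\frac{2g'^2M_1}{m_R^4}\,F_b\Big(\frac{M_1^2}{m_R^2},\frac{\mu_0^2}{m_R^2}\Big)
+\frac{2g'^2}{M_1^3}\,F_b\Big(\frac{m_L^2}{M_1^2},\frac{m_R^2}{M_1^2}\Big)\bigg]\;.
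\end{align}
The loop functions are $F_{a,b}(u,v)=-[G_{3,4}(u)-G_{3,4}(v)]/(u-v)$, where
\begin{equation}
G_3(u)=\frac{(u-1)(u-3)+2\ln u}{2(u-1)^3}\;,\qquad G_4(u)=\frac{u^2-1-2u\ln u}{2(u-1)^3}\;.
\label{G}
\end{equation}
One has $F_a(1,1)=1/4$ and $F_b(1,1)=1/12$. A common mass $\mt$ and large $\tan\beta$ therefore give
\begin{equation}
F=\frac{5g^2+g'^2}{192\pi^2\mt^2}\;,\qquad|a_0|=\frac{m_Z^2\cos^2\beta}{\mt}\;,\qquad|c_0|=\frac{\tan\beta}{8\pi^2\mt}\;.
\end{equation}

\end{document}
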